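\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Resolvent and Carleman estimates]{Short proofs of sharp resolvent estimates and\\ failure of Carleman estimates for the Lam\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kwon, Lee, and Seo obtained sharp $L^p$--$L^q$ bounds for the resolvent of the Lam\'e operator $-\Delta^\ast$, and showed that $-\Delta^\ast$ satisfies neither a uniform Sobolev inequality nor a Carleman estimate. We give short proofs of both theorems. Rather than estimating the Fourier multiplier of an inverse, we apply the differential operator to explicit vector fields. The gradients of a plane wave and of a spherical wave give the lower bound on the resolvent for all $1\le p,q\le\infty$, without any oscillatory integral. Galerkin's vector gives the counterexamples to the Carleman estimate. As in the original proof, the upper bound is deduced from the one for the Laplacian, to which it is equivalent.
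\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$, and let $\lambda,\mu$ be real constants with $\mu>0$ and $\nu:=\lambda+2\mu>0$. The Lam\'e operator $-\Delta^\ast$ of isotropic elasticity acts on complex vector fields by
\[ \Delta^\ast u=\mu\Delta u+(\nu-\mu)\nabla\dv u,\qquad u\in\mathcal S(\R^d)^d. \]
For $z\in\C\setminus[0,\infty)$ we write $\|(-\Delta^\ast-z)^{-1}\|_{p\to q}$ for the least $N\in[0,\infty]$ such that
\begin{equation}\label{e:def}
 \|(-\Delta^\ast-z)^{-1}f\|_q\le N\|f\|_p,\qquad f\in\mathcal S(\R^d)^d.
\end{equation}

Kwon, Lee, and Seo \cite{KLS} determined how this norm depends on $z$, and proved that the related Carleman estimate is false. The purpose of this paper is to simplify the proofs of these two theorems. Both are modeled on results for the Laplacian, which we recall first.

\subsubsection*{The resolvent of the Laplacian}
Let us set
\begin{gather*}
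 \kappa_{p,q}(z)=|z|^{-1+\frac d2(\frac1p-\frac1q)}\dist\big(z/|z|,[0,\infty)\big)^{-\gamma_{p,q}},\\
 \gamma_{p,q}=\max\Big\{0,\ 1-\frac{d+1}2\Big(\frac1p-\frac1q\Big),\ \frac dq-\frac{d-1}2,\ \frac{d+1}2-\frac dp\Big\}.
\end{gather*}
The bound $\|(-\Delta-z)^{-1}\|_{p\to q}\le C\kappa_{p,q}(z)$ originates with Kenig, Ruiz, and Sogge \cite{KRS}, who found the exponents for which the norm is bounded uniformly in $z$. For $d\ge3$, Guti\'errez \cite{Gu} proved the bound in the region $\mathcal R_1$ of Definition \ref{d:regions}, where $\gamma_{p,q}=0$. Kwon and Lee \cite{KL} extended it to the larger region $\mathcal R$ for all $d\ge2$. They also proved a matching lower bound, using a Knapp example and the asymptotics of Bessel functions.

\subsubsection*{Uniform Sobolev and Carleman estimates for the Laplacian}
Let $d\ge3$, $\frac1p-\frac1q=\frac2d$, and $\frac{2d}{d+3}<p<\frac{2d}{d+1}$. In \cite{KRS} the resolvent bound leads to the inequality $\|u\|_q\le C\|(-\Delta+a\cdot\nabla+b)u\|_p$, uniformly in $a\in\C^d$ and $b\in\C$. A special case is the Carleman estimate $\|e^{v\cdot x}u\|_q\le C\|e^{v\cdot x}\Delta u\|_p$, $v\in\R^d$, which gives unique continuation for potentials in $L^{d/2}$. See \cite{JKL} for the full range of exponents in this estimate and in its analogue for powers of $\Delta$.

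\subsubsection*{Notations}
The norms $\|u\|_p$ and $\|u\|_{p,r}$ of a vector field are the Lebesgue and Lorentz norms of its Euclidean length. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,p,q,\lambda,\mu$, and $X\approx Y$ if also $Y\lesssim X$. We fix a function $\chi\in C_c^\infty(\R^d)$ which is supported in $\{|x|<1\}$ and equals $1$ on $\{|x|\le 1/2\}$.

The following sets of exponents are those of \cite{KL,KLS}. They enter our arguments only through Theorem \ref{t:scalar}.

\begin{defn}\label{d:regions}
A prime denotes the reflection $(x,y)'=(1-y,1-x)$ of the square $[0,1]^2$. We write $[X_1,\dots,X_n]$ for a convex hull and put $[X,Y)=[X,Y]\setminus\{Y\}$. Let
\[ B=\big(\tfrac{d+1}{2d},\tfrac{(d-1)^2}{2d(d+1)}\big),\qquad D=\big(\tfrac{d-1}{2d},\tfrac{d-1}{2d}\big),\qquad H=\big(\tfrac12,\tfrac12\big), \]
and let
\begin{align*}
 P_\ast&=\tfrac{3(d-1)}{2(3d+1)}(1,1), & P_\circ&=\big(\tfrac{(d+5)(d-1)}{2(d^2+4d-1)},\tfrac{(d-1)(d+3)}{2(d^2+4d-1)}\big) &&\text{for odd } d,\\
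 P_\ast&=\tfrac{3d-2}{2(3d+2)}(1,1), & P_\circ&=\big(\tfrac{d^2+3d-6}{2(d^2+3d-2)},\tfrac{(d-1)(d+2)}{2(d^2+3d-2)}\big) &&\text{for even } d.
\end{align*}
We define subsets of $[0,1]^2$ by
\begin{align*}
 \mathcal R_0&=\big\{0\le x-y\le\tfrac2d\big\}\setminus\big\{(1,\tfrac{d-2}d),(\tfrac2d,0)\big\},\\
 \mathcal R_1&=\mathcal R_0\cap\big\{x-y\ge\tfrac2{d+1},\ x>\tfrac{d+1}{2d},\ y<\tfrac{d-1}{2d}\big\},\\
 \widetilde{\mathcal R}_2&=[B,B',P_\circ',H,P_\circ]\setminus\big([P_\circ,H)\cup[P_\circ',H)\cup[B,B']\big),\\
 \widetilde{\mathcal R}_3&=\big(\mathcal R_0\cap\big\{x<\tfrac{d+1}{2d},\ y<\tfrac{d-1}{d+1}(1-x)\big\}\big)\setminus[D,P_\circ,P_\ast],\\
 \mathcal W&=\big\{y=\tfrac{d-1}{2d},\ \tfrac2{d+1}<x-y\le\tfrac2d\big\},
\end{align*}
and we set $\mathcal R=\mathcal R_1\cup\widetilde{\mathcal R}_2\cup\widetilde{\mathcal R}_3\cup\widetilde{\mathcal R}_3'$.
\end{defn}

\subsubsection*{The resolvent of the Lam\'e operator}
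Barcel\'o, Folch-Gabayet, P\'erez-Esteva, Ruiz, and Vilela \cite{BFPRV} used the Helmholtz decomposition to transfer upper bounds with $q=p'$ from $\Delta$ to $\Delta^\ast$; see also \cite{Co}. The general result, including sharpness, is \cite[Theorem 1.3]{KLS}. We prove it in the following form.

\begin{thm}\label{t:resol}
Let $z\in\C\setminus[0,\infty)$. For all $1\le p,q\le\infty$,
\begin{equation}\label{e:lower}
 \|(-\Delta^\ast-z)^{-1}\|_{p\to q}\gtrsim\kappa_{p,q}(z).
\end{equation}
Conversely, for $f\in\mathcal S(\R^d)^d$,
\begin{align}
 \|(-\Delta^\ast-z)^{-1}f\|_{q}&\lesssim\kappa_{p,q}(z)\|f\|_{p}
   &&\text{if }(\tfrac1p,\tfrac1q)\in\mathcal R\setminus\{(0,0),(1,1)\},\label{e:upper}\\
 \|(-\Delta^\ast-z)^{-1}f\|_{q,\infty}&\lesssim\kappa_{p,q}(z)\|f\|_{p,1}
   &&\text{if }(\tfrac1p,\tfrac1q)\in\{B,B'\},\label{e:rweak}\\
 \|(-\Delta^\ast-z)^{-1}f\|_{q,\infty}&\lesssim\kappa_{p,q}(z)\|f\|_{p}
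   &&\text{if }(\tfrac1p,\tfrac1q)\in\mathcal W.\label{e:weak}
\end{align}
\end{thm}

The statement in \cite{KLS} assumes $1<p\le q<\infty$. It also leaves implicit the factor $\kappa_{p,q}(z)$ in \eqref{e:rweak} and \eqref{e:weak}, which for these exponents is just the power of $|z|$ dictated by scaling.

Most of the work in \cite{KLS} goes into \eqref{e:lower}. There one studies the imaginary part of one entry of the multiplier, which is not radial and concentrates on two spheres. One sphere is flattened by a change of variables, a stationary phase expansion is carried out with symbol estimates of every order, and the other sphere is shown to contribute an error term. An alternative is suggested by Schippa's work on Maxwell's equations \cite{Sc}, where Riesz transforms are used to compare the system with a scalar operator. That route still needs the scalar lower bound of \cite{KL}.

We use neither argument. We prescribe the solution $u$ rather than the datum $f$, so that only differentiation is required. We take $u$ to be a gradient, so that $\Delta^\ast u=\nu\Delta u$ and the second sphere never appears. Two scalar potentials then suffice. One is Knapp's example, written in physical space. The other is a partial sum of Hankel's expansion of the outgoing spherical wave (see \cite[Chapter VII]{Wa}). We never need to know that this sum approximates a true solution, so no asymptotic theorem is used. Related lower bounds for the radial Laplacian are derived in \cite[Section 4]{HS} from the exact Green kernel and the asymptotics of Hankel functions.

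\subsubsection*{Failure of the uniform Sobolev and Carleman estimates for $-\Delta^\ast$}
The counterparts of the inequalities of Kenig, Ruiz, and Sogge would be
\begin{gather}
 \|u\|_q\le C\|(-\Delta^\ast+M_1\nabla+M_2)u\|_p,\label{e:usi}\\
 \|e^{v\cdot x}u\|_q\le C\|e^{v\cdot x}\Delta^\ast u\|_p\label{e:car}
\end{gather}
for $u\in C_c^\infty(\R^d)^d$, with $C$ independent of the constant complex matrix coefficients $M_1,M_2$ and of $v\in\R^d\setminus\{0\}$. Apart from its last sentence, the following is \cite[Theorem 1.5]{KLS}.

\begin{thm}\label{t:car}
Suppose that $\nu\ne\mu$ and $1\le p,q\le\infty$. Then neither \eqref{e:usi} nor \eqref{e:car} holds. The inequality \eqref{e:usi} remains false under the restriction $M_1=0$.
\end{thm}

In \cite{KLS} the symbol of $e^{v\cdot x}\Delta^\ast e^{-v\cdot x}$ is inverted, and the resulting singular multipliers are tested on a Knapp example and, when $d=2$, on a difference of two dilates of a fixed function. We keep the shapes of these two examples, but insert them into Galerkin's classical representation of a displacement field \cite{Ga}, which turns $\Delta^\ast$ into $\Delta^2$. No symbol has to be inverted and no Fourier integral has to be estimated.

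\begin{rem}
The proofs of \eqref{e:lower} and Theorem \ref{t:car} are self-contained. For \eqref{e:upper}--\eqref{e:weak} we follow \cite{BFPRV,KLS} and quote the same two facts as \cite{KLS}: the boundedness of the Riesz transforms and the scalar upper bounds. The latter cannot be bypassed, since they follow from Theorem \ref{t:resol}; see Remark \ref{r:equiv}.
\end{rem}

\section{Resolvent estimates}\label{s:resol}
This section contains the proof of Theorem \ref{t:resol}, except for the construction of the two potentials. Let $\Pi$ be the Fourier multiplier operator whose symbol is the projection $\Pi(\xi)=\xi\xi^t/|\xi|^2$.

\begin{lem}\label{l:basic}
For $z\in\C\setminus[0,\infty)$ the operator $-\Delta^\ast-z$ is a bijection of $\mathcal S(\R^d)^d$, and
\begin{gather}
 (-\Delta^\ast-z)^{-1}=(I-\Pi)(-\mu\Delta-z)^{-1}+\Pi(-\nu\Delta-z)^{-1},\label{e:helm}\\
 \|(-\Delta^\ast-z)^{-1}\|_{p\to q}=\|(-\Delta^\ast-z)^{-1}\|_{q'\to p'},\qquad 1\le p,q\le\infty.\label{e:dual}
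\end{gather}
\end{lem}

\begin{proof}
The symbol of $-\Delta^\ast-z$ is the polynomial matrix
\[ (\mu|\xi|^2-z)(I-\Pi(\xi))+(\nu|\xi|^2-z)\Pi(\xi). \]
The two projections are complementary, and their coefficients are bounded away from zero. This gives the bijectivity and \eqref{e:helm}. Integration by parts shows that $-\Delta^\ast-z$, and hence its inverse, is symmetric for the bilinear pairing $\int f\cdot g$ of Schwartz fields. This gives \eqref{e:dual}.
\end{proof}

\subsection*{Proof of Theorem \ref{t:resol}}
We treat the two directions separately.

\subsubsection*{Upper bounds}
The scalar result that we need is the following.

\begin{thm}[{\cite[Theorem 1.4 and Remark 1]{KL}; see also \cite{KRS,Gu}}]\label{t:scalar}
For all $z\in\C\setminus[0,\infty)$ and $f\in\mathcal S(\R^d)$, the estimates \eqref{e:upper}, \eqref{e:rweak}, and \eqref{e:weak} hold with $\Delta$ in place of $\Delta^\ast$, under the same conditions on $p,q$.\footnote{For $d=3$ the endpoint $(1,\frac13)$ of $\mathcal W$ is not listed in \cite{KL}. There the estimate follows from Minkowski's inequality in the normable space $L^{3,\infty}$, since the kernel of the resolvent is bounded by $(4\pi|x|)^{-1}$.}
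\end{thm}

Since $(-c\Delta-z)^{-1}=c^{-1}(-\Delta-z/c)^{-1}$ and $\kappa_{p,q}$ is homogeneous, both scalar resolvents in \eqref{e:helm} satisfy these estimates. The entries of $\Pi$ are, up to sign, products of two Riesz transforms. So for $1<q<\infty$ the operator $\Pi$ is bounded on $L^q$ and, by real interpolation, on $L^{q,\infty}$. Thus \eqref{e:helm} proves \eqref{e:upper}--\eqref{e:weak} whenever $1<q<\infty$. The only case left is \eqref{e:upper} with $1<p<q=\infty$. It follows from \eqref{e:dual}, because $\mathcal R'=\mathcal R$ and $\kappa_{q',p'}=\kappa_{p,q}$.

\subsubsection*{Lower bound}
Let $N=\|(-\Delta^\ast-z)^{-1}\|_{p\to q}$, which we may assume to be finite. We write
\[ z=\nu t^2k^2,\qquad t>0,\quad |k|=1,\quad \delta:=\imag k\in(0,1]. \]
For real $s$ the numbers $|k-s|$ and $|k+s|$ are at least $\delta$, and their sum is at least $2$. Hence $|k^2-s^2|\ge\delta$, that is,
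\begin{equation}\label{e:dist}
 \dist\big(z/|z|,[0,\infty)\big)\ge\delta.
\end{equation}
Given $\phi\in\mathcal S(\R^d)$, put $u(x)=(\nabla\phi)(tx)$. As $u$ is a gradient, $\nabla\dv u=\Delta u$, and so
\[ (\Delta^\ast+z)u(x)=\nu t^2\big(\nabla(\Delta+k^2)\phi\big)(tx). \]
Therefore \eqref{e:def}, applied to $f=(-\Delta^\ast-z)u$, gives
\begin{equation}\label{e:test}
 \|\nabla\phi\|_q\le K\|\nabla(\Delta+k^2)\phi\|_p,\qquad\forall\phi\in\mathcal S(\R^d),
\end{equation}
with $K=\nu t^{2-d(\frac1p-\frac1q)}N\approx|z|^{1-\frac d2(\frac1p-\frac1q)}N$. In the next section we prove the following.

\begin{prop}\label{p:test}
Let $1\le p,q\le\infty$, $|k|=1$, and $\delta=\imag k>0$. If \eqref{e:test} holds, then
\begin{align}
 K&\gtrsim\delta^{-1+\frac{d+1}2(\frac1p-\frac1q)},\label{e:plane}\\
 K&\gtrsim\max\big\{1,\ \delta^{\frac{d-1}2-\frac dq}\big\}.\label{e:sph}
\end{align}
\end{prop}

By \eqref{e:dual}, our constant $K$ is unchanged when $(p,q)$ is replaced with $(q',p')$. So \eqref{e:sph} also gives $K\gtrsim\delta^{\frac{d-1}2-\frac d{p'}}=\delta^{\frac dp-\frac{d+1}2}$. Altogether $K\gtrsim\delta^{-\gamma_{p,q}}$, and \eqref{e:lower} follows from \eqref{e:dist}. \qed

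\begin{rem}\label{r:equiv}
Since $\Pi(\xi)$ has trace one, \eqref{e:helm} implies that
\[ (-\nu\Delta-z)^{-1}f=\sum_{j=1}^d e_j\cdot\Pi(-\Delta^\ast-z)^{-1}(fe_j),\qquad f\in\mathcal S(\R^d). \]
Thus the argument for the upper bounds can be reversed, and \eqref{e:upper}--\eqref{e:weak} are equivalent to Theorem \ref{t:scalar}. A comparison of this kind appears in \cite{Sc} for Maxwell's equations, as does the observation that only one of $L^p$ and $L^q$ needs to be reflexive for the upper bound.
\end{rem}

\section{Proof of Proposition \ref{p:test}}\label{s:test}
We test \eqref{e:test} on a plane wave and on a spherical wave. All constants are independent of $k$, and we use freely that $|k|=1$ and $0<\delta\le1$.

\begin{proof}[Proof of \eqref{e:plane}]
Let $y=(\delta x_1,\sqrt\delta\,x_2,\dots,\sqrt\delta\,x_d)$ and $\phi(x)=e^{ikx_1}\chi(y)$. Then
\[ (\Delta+k^2)\phi(x)=\delta e^{ikx_1}\Big(2ik\p_1\chi+\delta\p_1^2\chi+\sum_{j=2}^d\p_j^2\chi\Big)(y). \]
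On the set $\{x\colon|y|<1\}$ we have $|e^{ikx_1}|=e^{-y_1}\approx1$. Hence $\nabla(\Delta+k^2)\phi$ is $O(\delta)$ on this set and vanishes outside it, while $|\nabla\phi|\approx1$ on $\{x\colon|y|<1/2\}$. Both sets have measure $\approx\delta^{-\frac{d+1}2}$. So \eqref{e:test} gives $\delta^{-\frac{d+1}{2q}}\lesssim K\delta^{1-\frac{d+1}{2p}}$, which is \eqref{e:plane}.
\end{proof}

\begin{proof}[Proof of \eqref{e:sph}]
Let $r=|x|$, $m=\frac{d-1}2$, and $w_j=e^{ikr}r^{-m-j}$. On radial functions $\Delta=\p_r^2+\frac{2m}r\p_r$, so for $r>0$
\[ (\Delta+k^2)w_j=-2ikj\,w_{j+1}+b_jw_{j+2},\qquad b_j:=(j+m)(j+1-m). \]
Define $a_0=1$ and $a_j=a_{j-1}b_{j-1}/(2ikj)$ for $1\le j\le d$. The numbers $|a_j|$ do not depend on $k$. We take
\[ \phi=(1-\chi)\sum_{j=0}^da_jw_j, \]
which is a Schwartz function because $|e^{ikr}|=e^{-\delta r}$.

By the choice of the $a_j$, the sum telescopes when $\Delta+k^2$ is applied:
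\[ (\Delta+k^2)\phi=a_db_dw_{d+2}\quad\text{for } r\ge1. \]
On the unit ball the derivatives of $\phi$ of order at most three are $O(1)$, since $\phi=0$ for $r\le1/2$. Hence $|\nabla(\Delta+k^2)\phi|\lesssim(1+r)^{-d-2}$ everywhere, and \eqref{e:test} gives $\|\nabla\phi\|_q\lesssim K$.

On the other hand, $\p_r\phi=ikw_0\,(1+O(r^{-1}))$ for $r\ge1$. So there is $r_0=r_0(d)\ge1$ such that
\[ |\nabla\phi|\ge\tfrac12e^{-\delta r}r^{-m}\quad\text{for } r\ge r_0. \]
The annulus $r_0\le r\le2r_0$ now gives $\|\nabla\phi\|_q\gtrsim1$, and the annulus $r_0/\delta\le r\le2r_0/\delta$ gives $\|\nabla\phi\|_q\gtrsim\delta^{m-\frac dq}$.
\end{proof}

\section{Failure of the Carleman estimate: Proof of Theorem \ref{t:car}}\label{s:car}
To a scalar function $\phi\in C_c^\infty(\R^d)$ we associate the Galerkin field
\[ u_\phi=\nu(\Delta\phi)e_2-(\nu-\mu)\nabla\p_2\phi. \]
Its divergence is $\mu\Delta\p_2\phi$. So the gradient terms in $\Delta^\ast u_\phi$ cancel, and
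\begin{equation}\label{e:gal}
 \Delta^\ast u_\phi=\mu\nu(\Delta^2\phi)e_2.
\end{equation}

Letting $v\to0$ in \eqref{e:car}, or taking $M_1=M_2=0$ in \eqref{e:usi}, we see that either estimate implies
\begin{equation}\label{e:sob}
 \|u\|_q\le C\|\Delta^\ast u\|_p,\qquad u\in C_c^\infty(\R^d)^d.
\end{equation}
By dilation, \eqref{e:sob} forces $\frac1p-\frac1q=\frac2d$. We may therefore assume that $p<q$, and that $(p,q)=(1,\infty)$ if $d=2$.

\subsubsection*{The case $d=2$}
Here \eqref{e:sob} itself is false. Let $\Phi(x)=(1-\chi(x))|x|^2\log|x|$. Since $\Delta(|x|^2\log|x|)=4\log|x|+4$ is harmonic for $x\ne0$, the function $F=\Delta^2\Phi$ belongs to $C_c^\infty(\R^2)$. For $0<\epsilon<1$ we set
\[ \phi(x)=\Phi(x)-\epsilon^{-2}\Phi(\epsilon x)+|x|^2\log\epsilon. \]
This function is smooth and vanishes for $|x|\ge1/\epsilon$. Since $\Delta^2\phi(x)=F(x)-\epsilon^2F(\epsilon x)$, the identity \eqref{e:gal} gives $\|\Delta^\ast u_\phi\|_1\le2\mu\nu\|F\|_1$. Near the origin $\phi=|x|^2\log\epsilon$, so $u_\phi(0)=2(\mu+\nu)(\log\epsilon)e_2$. This contradicts \eqref{e:sob} as $\epsilon\to0$.

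\subsubsection*{The estimate \eqref{e:car} for $d\ge3$}
For $\tau\ge1$ let
\[ v=\tau e_1,\qquad h(x)=e^{-\tau(x_1+ix_2)},\qquad y=(x_1,x_2,\sqrt\tau\,x_3,\dots,\sqrt\tau\,x_d). \]
Then $|e^{v\cdot x}h|=1$. As $h$ is harmonic, every smooth function $g$ satisfies
\[ \Delta\big(h(x)g(y)\big)=\tau h(x)(L_\tau g)(y),\qquad L_\tau:=-2(\p_1+i\p_2)+\tau^{-1}(\p_1^2+\p_2^2)+\sum_{j=3}^d\p_j^2. \]
Take $\phi(x)=h(x)\chi(y)$, so that $\Delta^2\phi(x)=\tau^2h(x)(L_\tau^2\chi)(y)$. The coefficients of $L_\tau$ are bounded. Hence, by \eqref{e:gal}, $e^{v\cdot x}\Delta^\ast u_\phi$ is $O(\tau^2)$ on $\{x\colon|y|<1\}$ and vanishes elsewhere. On $\{x\colon|y|<1/2\}$ the first component of $u_\phi$ is
\[ (\mu-\nu)\p_1\p_2h=i(\mu-\nu)\tau^2h. \]
Both sets have measure $\approx\tau^{-\frac{d-2}2}$, so \eqref{e:car} implies
\[ |\mu-\nu|\,\tau^{2-\frac{d-2}{2q}}\lesssim C\tau^{2-\frac{d-2}{2p}}. \]
Since $\mu\ne\nu$, $d\ge3$, and $p<q$, this is false for large $\tau$.

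\subsubsection*{The estimate \eqref{e:usi} for $d\ge3$}
If arbitrary first order terms are allowed, \eqref{e:usi} contains \eqref{e:car} and so is false. It remains to disprove it when $M_1=0$. Let $S$ be the matrix with $Se_j=e_{j+1}$ for $j<d$ and $Se_d=0$. Its range is spanned by $e_2,\dots,e_d$. So for each $\phi\in C_c^\infty(\R^d)$ there is $w\in C_c^\infty(\R^d)^d$ such that
\[ \Delta^\ast(\phi e_d)=(\nu-\mu)(\p_1\p_d\phi)e_1+Sw. \]
With $M_2=tS$ and $u=\phi e_d+t^{-1}w$ we get
\[ (-\Delta^\ast+M_2)u=(\mu-\nu)(\p_1\p_d\phi)e_1-t^{-1}\Delta^\ast w. \]
Letting $t\to\infty$ in \eqref{e:usi} yields $\|\phi\|_q\le C|\mu-\nu|\,\|\p_1\p_d\phi\|_p$. The operator $\p_1\p_d$ does not involve $x_2$, so dilation in this variable forces $p=q$. This contradicts $p<q$ and completes the proof of Theorem \ref{t:car}. \qed

\end{document}
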